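# Percolation probability, finite-time threshold and critical region of a nuclear reactor of finite size

Claude

*Autonomous unpublished manuscript*

We study the probability that a fission chain survives $n$ generations in a reactor whose neutrons carry position, energy and other labels. We prove an equation for this probability that holds on a fixed neighbourhood of the critical point. Its remainder is smaller than any prescribed power of $1/n$ and may be differentiated with respect to the control parameter. Three finite-time thresholds follow, with explicit constants. The knee of the percolation curve lies within $O(n^{-2})$ of criticality. The boundaries of the critical region lie at $\ln k\approx\pm2.72/(n-a_0\ln n)$, where $k$ is the multiplication factor and $a_0$ is a computable constant. The most probable threshold, when it exists, is displaced by $(\ln n+\ln\ln n+O(1))/n$. In one-group diffusion theory the results are proved uniformly in the size of the core.

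## 1. Introduction

A fission chain is a random tree, and a self-sustaining reaction corresponds to percolation on that tree. Ryazanov [1, 2] used this correspondence to ask where the critical point of a reactor lies after finitely many generations. His model is the Bethe-lattice recursion

$$P(n+1,c)=c\,[1-(1-P(n,c))^s],\qquad P(0,c)=c, \tag{1}$$

where $c$ is the fission probability and $s>1$ is the mean multiplicity. For $s=2.4$ and $n=750$, a threshold near $0.41$ is read from a graph in [1], below $c_c=1/s$. The finite-time shift is estimated there as $1.43/n$.

The threshold is defined in [1] as $\inf\{c:P(n,c)>0\}$. This infimum is zero, because (1) gives $P(n,c)\ge c^{n+1}$. A finite-time threshold must instead be read from the shape of the curve, for example from the maximum of $\partial_cP$ [3]. That requires asymptotic formulas which can be differentiated.

Much is known when all particles are alike. The critical law $P\sim1/(bn)$ and its logarithmic correction are classical [4]; see also [5] for continuous time. Near-critical limits were obtained in [6], extended to finitely many types in [7], and refined by asymptotic expansions for one type in [8]. The scaling form $P\approx G(n\ln k)/(bn)$, with

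$$G(y)=\frac{y}{1-e^{-y}},$$

is derived in [9, 10]. Its corrections are computed in [11] for geometric offspring laws. For spatial processes, the leading term at exact criticality is known for branching diffusions [12] and neutron transport [13]. Recent work treats infinite variance [14] and genealogies [15], again at criticality.

The scaling form does not settle the threshold problem. The function $G$ is convex, so it has no inflection point, and it places the knee of the curve exactly at $k=1$. Both questions depend on the corrections.

Our main result is equation (18). It gives all the corrections for a general state space, on both sides of the critical point, together with their derivatives in $c$. To our knowledge this equation, the threshold laws (23)–(25) and their uniformity in reactor size (31) are new. The laws (23) and (25) appear to be new even for (1).

The proof adapts two known ideas. One is the polynomial approximation of a centre manifold [16]. The other is the Abel (Fatou) coordinate of a parabolic fixed point and its unfoldings [17, 18], where the invariant $a$ used below is standard. The estimates we need are proved here.

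Section 2 describes the model and Section 3 derives the equation for $P$. Section 4 locates the thresholds and the critical region. Section 5 treats the size of the reactor, and Section 6 discusses the results and their limits.

## 2. Fission chains in a bounded reactor and the critical state

Let $x$ be the state of a particle. It may include position, energy, direction, or the group of a delayed-neutron precursor. In one step each particle is replaced, independently of the others, by a random finite set $x_1,x_2,\dots$ whose law depends on $x$ and on a control parameter $c$. On bounded functions, with the supremum norm, put

$$T_c(u)(x)=1-\mathbf E_x\prod_i(1-u(x_i))=K_cu-Q_c(u,u)+V_c(u,u,u)-\cdots, \tag{2}$$

where $Q_c$ and $V_c$ are symmetric multilinear maps. Then $u_n=T_c^n(1)$ is the probability of reaching generation $n$. If the first particle has distribution $\mu$, the percolation probability is $P(n,c)=\langle\mu,u_n\rangle$.

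Write $K,Q,V$ for the operators at the critical value $c_c$. We make three assumptions.

(A) $T_c(u)$ is jointly analytic near every point $(u,c_c)$ with $0\le u\le1$.

(B) There are a bounded function $\varphi\ge0$ and a finite positive measure $\psi$, with $\langle\psi,\varphi\rangle=\langle\mu,\varphi\rangle=1$, such that

$$\|K^j-\Pi\|\le Cq^j,\qquad \Pi u=\langle\psi,u\rangle\varphi,\qquad q<1. \tag{3}$$

(C) $b=\langle\psi,Q(\varphi,\varphi)\rangle>0$ and $k'(c_c)>0$. Here $k(c)$ is the leading eigenvalue of $K_c$, which is analytic by (A) and (B).

Condition (B) says that the fundamental mode is separated from the others. It is a discrete-time version of the ergodicity hypothesis in [13]. We use $\varepsilon=\ln k$ as a local coordinate in place of $c$.

At $c=c_c$ we need two standard facts:

$$\|u_n\|\to0,\qquad P(n,c_c)\ge\frac1{Cn}. \tag{4}$$

For the first, note that $u_n$ decreases to a fixed point $u$. Mark each offspring $x_i$ with probability $u(x_i)$. Then $Ku$ is the mean number of marks and $T(u)=u$ is the probability of at least one mark. Since $\langle\psi,Ku-u\rangle=0$, two marks almost surely do not occur, so $\langle\psi,Q(u,u)\rangle=0$.

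Also $u\le K^ju\to\Pi u$, and both sides have the same $\psi$-integral. Hence $u=\Pi u$ outside a $\psi$-null set, which offspring avoid because $\psi K=\psi$. It follows that $b\langle\psi,u\rangle^2=0$. Now $u_{n+j}\le K^ju_n$ and (3) give $\|u_n\|\to0$.

For the second fact, sum $\varphi$ over generation $n$. This sum has mean 1 and second moment $\langle\mu,K^n\varphi^2+2\sum_{j<n}K^jQ(\varphi,\varphi)\rangle\le Cn$. The Cauchy–Schwarz inequality gives the bound.

Sections 3 and 4 make no further use of probability. Their constants depend only on the order of the expansion and on the following data:

- a radius and a bound of analyticity of $T$ at $(0,c_c)$;
- the constants in (3), upper bounds for $\|\varphi\|$ and $\|\psi\|$, and lower bounds for $b$ and $k'(c_c)$;
- the rate and the constant in (4);
- for each $n$, a complex disc about $c_c$ on which $u_n$ is analytic, and a bound for $u_n$ there.

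In particular, recursion (1) is covered for every real $s>1$. Its map is analytic for $|u|<1$. At $c_c$ it satisfies $T(u)<u$ for $u>0$ and $1/T(u)-1/u\to b=(s-1)/2$ as $u\to0$, which gives (4).

## 3. Equation for the percolation probability

### 3.1. The second fixed point and an almost invariant curve

Let $Y=\ker\mu$, and define $Av=Kv-\langle\mu,Kv\rangle\varphi$ on $Y$. Then $A^jv=K^jv-\langle\mu,K^jv\rangle\varphi$. By (3), $Y$ has an equivalent norm $|\cdot|$ in which $A$ is a strict contraction.

Consider the equation $p^{-1}T(p(\varphi+v))=\varphi+v$ for $(p,v)\in\mathbb C\times Y$. Its linearization at $p=v=\varepsilon=0$ is $(p,v)\mapsto(K-I)v-pQ(\varphi,\varphi)$. This map is invertible by (3) and $b>0$. The implicit function theorem gives an analytic branch of fixed points

$$u_*=\theta e,\qquad \langle\mu,e\rangle=1,\qquad e|_{\varepsilon=0}=\varphi,\qquad \theta=\varepsilon/b+O(\varepsilon^2). \tag{5}$$

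The slope of $\theta$ is found by applying $\psi$ to the differentiated equation. Let $k_*$ be the eigenvalue of $DT(u_*)$ near 1.

Put $\omega(p)=p(p-\theta)$. An analytic function $\Phi(p,\varepsilon)$ is divisible by $\omega^l$ exactly when

$$\oint p^i\,\Phi\,\omega^{-l}\,dp=0,\qquad 0\le i<2l,$$

the contour being a small circle enclosing $0$ and $\theta$. These integrals are analytic in $\varepsilon$. At $\varepsilon=0$ they are, up to the factor $2\pi i$, the first $2l$ Taylor coefficients of $\Phi$. The quotient is jointly analytic by Cauchy's formula.

Fix $r\ge3$. For a polynomial $w(p)=\sum_{j<2r-2}w_jp^j$ with coefficients in $Y$, set

$$H(p)=pe+\omega(p)w(p),\qquad f(p)=\langle\mu,T(H(p))\rangle,\qquad \Delta(p)=T(H(p))-H(f(p)). \tag{6}$$

The defect $\Delta$ takes values in $Y$ and vanishes at $0$ and $\theta$. We require $\Delta/\omega$ to be divisible by $\omega^{r-1}$. This gives $2r-2$ equations for the $2r-2$ coefficients $w_j$.

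At $\varepsilon=0$, the coefficient of $p^{j+2}$ in $\Delta$ is $(A-I)w_j$ plus a polynomial in $w_0,\dots,w_{j-1}$. The system is therefore triangular, solvable and nondegenerate. The implicit function theorem gives coefficients, analytic in $\varepsilon$, for which

$$\Delta=O(\omega^r),\qquad f(p)=p-\omega(p)\beta(p),\qquad \beta(0)|_{\varepsilon=0}=b. \tag{7}$$

The last equality follows by applying $\psi$ to the $p^2$ term of $\Delta=O(\omega^r)$.

Differentiating (6) at the two fixed points shows that $f'(0)$ and $f'(\theta)$ are eigenvalues of $DT(0)$ and $DT(u_*)$. Both are close to 1. Hence

$$k=1+\theta\beta(0),\qquad k_*=1-\theta\beta(\theta),\qquad a:=-\frac1{\ln k}-\frac1{\ln k_*}. \tag{8}$$

Since $\ln k_*=-\varepsilon+O(\varepsilon^2)$, the function $a$ is analytic at $\varepsilon=0$. Its value there is denoted by $a_0$.

### 3.2. A function that counts generations

For a polynomial $R$ with $R(0)=0$, define

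$$\Psi(p)=\frac{\ln p}{\ln k}+\frac{\ln(p-\theta)}{\ln k_*}+R(p)=\frac1\varepsilon\ln\frac p{p-\theta}-a\ln(p-\theta)+R(p). \tag{9}$$

A step $p\mapsto p-\omega\beta$ multiplies $p$ by $1-(p-\theta)\beta$ and multiplies $p-\theta$ by $1-p\beta$. It therefore increases $\Psi$ by $1+\mathcal E(p,\beta)$, where

$$\mathcal E(p,\beta)=\frac1\varepsilon\ln\Big(1+\frac{\theta\beta}{1-p\beta}\Big)-a\ln(1-p\beta)+R(p-\omega\beta)-R(p)-1. \tag{10}$$

This expression is analytic in $(p,\beta,\varepsilon)$, including at $\varepsilon=0$.

By (8), $\mathcal E(p,\beta(p))$ vanishes at $p=0$ and at $p=\theta$. Thus

$$\mathcal E(p,\beta(p))=\omega\Big[E_1(p)-\beta(p)\int_0^1R'(p-\xi\omega\beta(p))\,d\xi\Big],$$

where $E_1$ is analytic and does not depend on $R$. Take $\deg R'<2r-2$ and require the bracket to be divisible by $\omega^{r-1}$. This is a square linear system. At $\varepsilon=0$ it is triangular, with $-b$ on the diagonal. It therefore has an analytic solution, and

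$$\mathcal E(p,\beta(p))=O(\omega^r). \tag{11}$$

We can now compute $a_0$. If $f=p-bp^2+dp^3+\cdots$ at $\varepsilon=0$, the vanishing of the linear term in (10) gives $a_0=d/b^2-1$. Since $a$ does not involve $\mu$, we may calculate with $\psi$ in place of $\mu$. Then $w_0=-\mathcal RQ(\varphi,\varphi)$, where $\mathcal R=\sum_{j\ge0}(K^j-\Pi)$, and

$$a_0=\frac{\langle\psi,V(\varphi,\varphi,\varphi)\rangle+2\langle\psi,Q(\varphi,\mathcal RQ(\varphi,\varphi))\rangle}{b^2}-1. \tag{12}$$

The term containing $\mathcal R$ is the contribution of the higher modes.

### 3.3. Evolution of the chain at complex values of the control parameter

Write $u_n=H(p_n)+v_n$, where $p_n=P(n,c)$ and $v_n\in Y$, and put $\omega_n=\omega(p_n)$. Suppose that $|p_n|$, $|v_n|$ and $|\varepsilon|$ are at most a small number $\rho$. Then $DT=K+O(\rho)$ and $H'=\varphi+O(\rho)$, so $v_{n+1}=\Delta(p_n)+Av_n+O(\rho|v_n|)$. For small $\rho$ this gives

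$$p_{n+1}=f(p_n)+O(|v_n|),\qquad |v_{n+1}|\le q_1|v_n|+C_0|\omega_n|^r, \tag{13}$$

with $q_1<1$ and $C_0$ independent of $\rho$. Choose $C_1$ so that $q_2=q_1+2C_0/C_1<1$, and consider the condition

$$|v_n|\le C_1|\omega_n|^r,\qquad \omega_n\ne0. \tag{14}$$

*Condition (14) persists.* Under (14) we have $p_{n+1}=p_n-\omega_n\beta_n$ with $\beta_n=\beta(p_n)+O(|\omega_n|^{r-1})$. Hence $\omega_{n+1}=\omega_n(1+O(\rho))$. For small $\rho$,

$$|v_{n+1}|\le q_2C_1|\omega_n|^r\le C_1|\omega_{n+1}|^r .$$

*Condition (14) is reached.* Take $\varepsilon=0$. By (4), inequality (13) applies for all large $n$. As long as $|v_n|\ge\frac12C_1p_n^{2r}$, it gives $|v_{n+1}|\le q_2|v_n|$, which forces $p_n$ to decay exponentially. This contradicts (4) after a time bounded in terms of the data.

So beyond any prescribed index there is an $n_0$, bounded in terms of that index and the data, with $|v_{n_0}|<\frac12C_1p_{n_0}^{2r}$. By continuity, (14) holds at $n_0$ on a complex disc $|\varepsilon|<\varepsilon_0$.

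*The orbit remains small.* Define $t_n=\varepsilon^{-1}\ln[p_n/(p_n-\theta)]$. Take the principal branch at $n_0$ and continue it by the first term of (10). Equivalently,

$$p_n=\frac{\theta}{\varepsilon t_n}G(\varepsilon t_n),\qquad p_n-\theta=\frac\theta{\varepsilon t_n}G(-\varepsilon t_n). \tag{15}$$

Put $\ell_n=n-n_0+1/(bP(n_0,c_c))$, and introduce the decreasing family of domains

$$S_n=\{|\varepsilon|<\varepsilon_0,\ |\operatorname{Im}\varepsilon|<1/\ell_n\}.$$

For small $\varepsilon_0$ we have $|t_{n_0}/\ell_{n_0}-1|\le1/10$. Each step taken with $|p_j|\le\rho$ adds $1+O(\rho)$ to $t_j$, so the same inequality holds at the next index.

For $\varepsilon\in S_n$ this inequality places $\varepsilon t_n$ in the region $\Omega=\{|\operatorname{Im}y|\le2+|\operatorname{Re}y|\}$. The function $G$ has no zeros or poles in $\Omega$. The functions $G(y)/(1+|y|)$, $G(y)G(-y)$ and $G'/G$ are bounded there. Therefore

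$$|p_n|\le C(1/\ell_n+|\varepsilon|),\qquad |\omega_n|\le C/\ell_n^2\qquad(\varepsilon\in S_n), \tag{16}$$

with $C$ independent of $\rho$ and $n_0$.

We choose $\rho$ first. We then take $n_0$ so large that $C/\ell_{n_0}<\rho/2$, and finally $\varepsilon_0$ small, with $C\varepsilon_0<\rho/2$. Then (16) gives $|p_n|\le\rho$, and (14) gives $|v_n|\le\rho$. This closes the induction.

### 3.4. The resulting equation

By (11) and (16), the errors $\mathcal E_j=\mathcal E(p_j,\beta_j)$ are analytic on $S_j$ and of order $|\omega_j|^{r-1}=O(j^{2-2r})$. Summing the increments of $\Psi$ gives

$$\Psi(p_n)=n+\tau_n,\qquad \tau_n=\Psi(p_{n_0})-n_0+\sum_{j=n_0}^{n-1}\mathcal E_j. \tag{17}$$

At real points with $|\varepsilon|\le\varepsilon_0/2$, Cauchy's estimate bounds the $i$-th derivative of $\mathcal E_j$ by $Cj^{i+2-2r}$. Take $r=m+2$. Then $\tau_n$ converges in $C^m$, and the tail of the series and its first $m$ derivatives are $O(n^{-m})$. We have proved our main result.

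*Under (A)–(C), for every $m\ge1$ there are an interval $I$ about $c_c$, a polynomial $R(p,c)$ in $p$ with analytic coefficients, and a function $\tau\in C^m(I)$ with the following property. For all large $n$ and all $c\in I$, the probability $P=P(n,c)$ exceeds $\max(0,\theta)$ and satisfies*

$$\boxed{\ \frac{\ln P}{\ln k}+\frac{\ln(P-\theta)}{\ln k_*}+R(P,c)=n+\tau(c)+\delta_n(c),\qquad |\partial_c^i\delta_n|\le Cn^{-m}\quad(0\le i\le m).\ } \tag{18}$$

*At $c=c_c$ the first two terms are read as $1/(bP)-a_0\ln P$.*

For $k>1$, formula (15) shows that $\theta$ is the probability of an infinite chain. The number $k_*$ is then the multiplication factor of a chain conditioned to die out.

As a check, the geometric law $T(u)=ku/(1+ku)$ has $k_*=1/k$ and $\theta=1-1/k$. Equation (18) with $R=\delta_n=0$ and $\tau=1$ is its known exact solution [11].

## 4. Percolation threshold and boundaries of the critical region

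Two more constants enter. With derivatives taken in $c$ at $c_c$, they are

$$\chi=\frac{\varepsilon''}{\varepsilon'^2},\qquad \kappa=-\frac{\theta''}{\theta'\varepsilon'}.$$

When $k$ is proportional to $c$, we have $\chi=-1$. In the calculation we rescale $c$ so that $\varepsilon'(c_c)=1$. Then $b\theta=\varepsilon+\sigma\varepsilon^2+\cdots$, with $2\sigma=-\kappa-\chi$. The interval $I$ is reduced when necessary, independently of $n$.

The partial-fraction series for $\coth$ gives

$$G''(y)=\frac{x^2}{\sinh^2x}\sum_{j\ge1}\frac1{x^2+\pi^2j^2}=\frac{x\coth x-1}{2\sinh^2x},\qquad x=\frac y2. \tag{19}$$

Thus $G''$ is even, has a negative derivative for $y>0$, and is comparable to $G(-|y|)$. Its maximum is $G''(0)=1/6$. It equals $1/12$ at $y=\pm y_*$, where $y_*\approx2.72$.

### 4.1. Estimates inside and outside the critical region

Put $\Lambda(y)=-\ln G(-y)=\ln[(e^y-1)/y]$, which is $O(|y|)$ on $\Omega$. Consider the strip $|\varepsilon|<\varepsilon_0/2$, $|\operatorname{Im}\varepsilon|<1/(2n)$. On it, Cauchy's estimate shows that $\tau_n'$ is bounded. Substitution of (15) into (17) gives

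$$t_n+a\ln t_n+a\Lambda(\varepsilon t_n)=n+\tau_0+O(|\varepsilon|+1/n), \tag{20}$$

where $\tau_0=\tau(c_c)-a_0\ln b$. In particular $t_n=n+O(\ln n+n|\varepsilon|)$.

Let $N=n-a_0\ln n+\tau_0$ and $y=N\varepsilon$. For bounded $y$, equation (20) gives $t_n=N-a_0\Lambda(y)+O(n^{-1}\ln n)$. By (15),

$$bP=\frac{G(y)}N+\frac{G_1(y)}{N^2}+O\Big(\frac{\ln n}{n^3}\Big),\qquad G_1(y)=\sigma yG(y)+a_0G(y)G(-y)\Lambda(y). \tag{21}$$

This holds in a complex strip, so it may be differentiated in $y$.

For a wider range, put $z=n\varepsilon$ and $\eta=(1+|z|)(|z|+\ln n)/n$. Since $G'/G$ is bounded, (15) gives, for $|z|\le2n^{1/4}$ in the strip,

$$bnP=G(z)(1+O(\eta)),\qquad bn(P-\theta)=G(-z)(1+O(\eta)).$$

Apply Cauchy's estimate to the first formula for $z\le0$ and to the second for $z>0$. Since $G(z)-G(-z)=z$, we obtain for real $|z|\le n^{1/4}$

$$b\,\partial_c^2P=b\,\theta''(c)\,\mathbf 1_{z>0}+nG''(z)(1+O(\eta)). \tag{22}$$

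For $|z|\ge n^{1/4}$ we have $|\operatorname{Re}\varepsilon t_n|\ge|z|/2$. In that range $P-\max(0,\theta)$ and its first three derivatives are $O(n^3e^{-n^{1/4}/2})$.

### 4.2. The knee and the boundaries

By Section 4.1, $b\,\partial_c^2P/n-G''(n\varepsilon)\to0$ uniformly on $I$. The maximum of $\partial_c^2P$, which we call the knee, therefore occurs at $y=o(1)$. Differentiating (21) gives

$$\frac{b\,\partial_c^3P}{\varepsilon'^3N^2}=G'''(y)+\frac{G_1'''(y)+3\chi G''(y)}N+O\Big(\frac{\ln n}{n^2}\Big).$$

We use the expansions

$$G=1+\frac y2+\frac{y^2}{12}-\frac{y^4}{720}+\cdots,\qquad G(y)G(-y)=1-\frac{y^2}{12}+\cdots,\qquad \Lambda=\frac y2+\frac{y^2}{24}+O(y^4).$$

They give $G'''(y)=-y/30+O(y^3)$ and $G_1'''(0)=\sigma/2-a_0/4$. Because $G''''(0)\ne0$, the third derivative of $P$ has exactly one zero near $y=0$. *Hence for large $n$ the knee is unique and lies at*

$$\ln k_{\rm knee}=-\frac{15\,(a_0+\kappa-\chi)}{2n^2}+O\Big(\frac{\ln n}{n^3}\Big). \tag{23}$$

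Define the critical region as the set where $\partial_c^2P$ is at least half its maximum. For bounded $y$, (21) gives $b\,\partial_c^2P/N=G''(y)+O(1/n)$, together with one derivative. Since $G'''(\pm y_*)\ne0$, *the critical region is an interval with end points*

$$\ln k_\pm=\pm\frac{y_*}{n-a_0\ln n}+O(n^{-2}). \tag{24}$$

### 4.3. The most probable threshold

Suppose that each absorption carries an independent uniform mark and causes fission when the mark is below $c$. Then $P(n,c)$ is the distribution function of the smallest $c$ at which the chain reaches generation $n$. The maximum of $\partial_cP$ is the most probable threshold.

Let $\kappa>0$, so that $\theta''<0$ on $I$. By Section 4.1, $\partial_c^2P$ is positive for $-n^{1/4}\le z\le0$ and negative for $z\ge n^{1/4}$. For $z\le-n^{1/4}$ the density $\partial_cP$ is negligible.

At any zero of $\partial_c^2P$ with $z>0$, formula (22) gives $nG''(z)=\kappa(1+O(\eta))$. This forces $z\sim\ln n$. Since $G''(z)=(z-2)e^{-z}(1+O(e^{-z}))$, we get

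$$(z-2)e^{-z}=\frac\kappa n\Big(1+O\Big(\frac{\ln^2n}n\Big)\Big).$$

The same Cauchy estimate, taken one order higher, gives $b\,\partial_c^3P=-\kappa n(1+o(1))$ at such a zero. The zero is therefore unique.

Let $z_n$ be the large root of $(z-2)e^{-z}=\kappa/n$. *For $\kappa>0$ and large $n$, the density $\partial_cP$ has a unique maximum on $I$, at*

$$\ln k_{\rm mp}=\frac{z_n}n+O\Big(\frac{\ln^2n}{n^2}\Big),\qquad z_n=\ln\frac n\kappa+\ln\ln n+o(1). \tag{25}$$

If $\kappa<0$, the same estimates show that $P$ is strictly convex on the supercritical half of $I$ and throughout $|z|\le n^{1/4}$. There is then no most probable threshold near the critical point.

For recursion (1), the fixed-point equation gives $k=1+b\theta+(b^2-d)\theta^2+\cdots$ with $d=(s-1)(s-2)/6$. Therefore

$$a_0=-\frac{s+1}{3(s-1)},\qquad \kappa=-2a_0,\qquad \ln k_{\rm knee}=-\frac{5(2s-1)}{(s-1)n^2}+O\Big(\frac{\ln n}{n^3}\Big). \tag{26}$$

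For $s=2.4$ and $n=750$, the leading terms put the knee at $c\approx0.416657$, against $c_c\approx0.416667$. They put the boundaries at $0.4152$ and $0.4182$, and the most probable threshold at $0.421$. These figures only evaluate the asymptotic formulas, with the remainders omitted.

## 5. Dependence on the size of the reactor

As the core grows, the gap in (3) closes and the constants above deteriorate. We now determine how, in one-group diffusion theory.

### 5.1. Estimates uniform in the size

Let the core be $LD$, where $D$ is a fixed bounded smooth domain. Let $M$ be the migration length, and put $h=M^2/L^2$. Positions are measured in units of $L$, and $\mu$ is a fixed probability measure on $D$.

A fission emits a bounded number of neutrons, with generating function $g$ and mean $\bar\nu>1$. Each neutron diffuses until it leaks or is absorbed. An absorption causes fission with probability $c$. Thus

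$$T_c(u)=F(cSu),\qquad F(w)=1-g(1-w),\qquad S=(1-h\nabla^2)^{-1}, \tag{27}$$

with zero boundary conditions.

Let $\lambda_j$ and $\phi_j$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\nabla^2$. Then $k=c\bar\nu/(1+h\lambda_1)$. We take $h\le h_0\le1$, where $1+h_0\lambda_1<\bar\nu$, so that criticality is attainable. With $\Gamma_i=g^{(i)}(1)/\bar\nu^i$,

$$K=(1+h\lambda_1)S,\qquad Q(u,u)=\tfrac12\Gamma_2(Ku)^2,\qquad V(u,u,u)=\tfrac16\Gamma_3(Ku)^3.$$

Both $\varphi$ and the density of $\psi$ are multiples of $\phi_1$. Hence $\varphi$, $\psi$ and $b$ do not depend on $h$. Neither do the constants in the estimates below.

*The gap.* The Dirichlet heat semigroup satisfies $\|e^{t\nabla^2}-e^{-\lambda_1t}\Pi\|\le Ce^{-\lambda_2t}$ in the supremum norm. The operator $S^j$ is the average of $e^{ht\nabla^2}$ over a gamma-distributed time $t$ of shape $j$. Therefore, for some $\gamma>0$,

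$$\|K^j-\Pi\|\le C\Big(\frac{1+h\lambda_1}{1+h\lambda_2}\Big)^j\le Ce^{-\gamma hj}. \tag{28}$$

The lower bound in (4) is then uniform in $h$.

*Decay at criticality.* Strict concavity and $F''(0)<0$ give $F(w)\le\bar\nu w-\delta w^2$ on $[0,1]$ for some $\delta>0$. Put $\delta_1=\delta/\bar\nu^2$. Then

$$\frac1{\|u_{n+1}\|}\ge\frac1{(1+h\lambda_1)\|u_n\|}+\delta_1,\qquad \langle\psi,u_{n+1}\rangle\le\langle\psi,u_n\rangle-\delta_1\frac{\langle\psi,u_n\rangle^2}{\langle\psi,1\rangle}.$$

The second inequality uses Cauchy–Schwarz. It follows that $\|u_n\|\le C(h+1/n)$ and $\langle\psi,u_n\rangle\le C/n$. Combining these bounds with (28),

$$\|u_{2n}\|\le\|K^nu_n\|\le\frac Cn+Ce^{-\gamma hn}\Big(h+\frac1n\Big)\le\frac{C'}n. \tag{29}$$

*Complex values of $c$.* Let $0\le w\le1$ and $|w'-w|\le\zeta w$, with $\zeta\le1$. The Taylor coefficients of $g$ at $1-w$ are nonnegative, so

$$|F(w')-F(w)|\le\sum_{l\ge1}\zeta^l\,\frac{g^{(l)}(1-w)\,w^l}{l!}\le\zeta F(w).$$

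Since $S$ is a positive operator, induction gives

$$|u_n(c)-u_n(c_c)|\le\big[(1+|c/c_c-1|)^n-1\big]\,u_n(c_c), \tag{30}$$

as long as the bracket is at most 1.

*Blocks of generations.* Put $J=\lceil1/h\rceil$, and define

$$\hat T(U)=J\,T_c^J(U/J),\qquad \hat c=J(c/c_c-1).$$

For $|\hat c|\le1$ and small $u$ we have $\|T_c(u)\|\le(1+C/J)\|u\|+C\|u\|^2$. Thus $\hat T$ is analytic and bounded on a ball that does not depend on $h$. By (28), its spectral gap is uniform. Its parameters are

$$\hat\varepsilon=J\varepsilon,\qquad \hat b=b,\qquad \hat\theta=J\theta,\qquad \hat k_*=k_*^J,\qquad (\hat a_0,\hat\kappa,\hat\chi)=(a_0,\kappa,-1)/J.$$

For each $0\le i<J$, the sequence $U_j=Ju_{jJ+i}$, $j\ge1$, is an orbit of $\hat T$. At $\hat c=0$ it satisfies $\|U_j\|\le C/j$ and $\langle\mu,U_j\rangle\ge1/(Cj)$. By (30), $U_j$ is uniformly bounded for $|\hat c|\le1/(2j+2)$.

All the data listed in Section 2 are therefore uniform in $h$ and $i$, and Sections 3 and 4 apply to $\hat T$. We return to the original variables using $Jj=n+O(J)$.

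*There are $\delta_0,C>0$, independent of $L$, such that (18) holds for $|\ln k|\le\delta_0h$ and $hn\ge C$, with remainder $O(h^{-1}(hn)^{-m})$. Here $\tau$ is allowed to depend on $n$ modulo $J$. On this range, uniformly in $L$,*

$$\begin{aligned}
\ln k_{\rm knee}&=-\frac{15(a_0+\kappa+1)}{2n^2}+O\Big(\frac{\ln(hn)}{h^2n^3}\Big),\\
\ln k_\pm&=\pm\frac{y_*}{n-a_0\ln(hn)}+O\Big(\frac1{hn^2}\Big),\\
\ln k_{\rm mp}&=\frac{z_n}n+O\Big(\frac{\ln^2(hn)}{hn^2}\Big).
\end{aligned} \tag{31}$$

*The last line requires a positive lower bound for $h\kappa$, on which its constants and range depend.*

### 5.2. The constants

Put $I_j=\int\phi_1^2\phi_j$. The eigenvalues of $K$ are $k_j=(1+h\lambda_1)/(1+h\lambda_j)$, so $k_j/(1-k_j)=(\lambda_1+1/h)/(\lambda_j-\lambda_1)$. Formula (12) becomes

$$a_0=\frac{2\Gamma_3\int\phi_1^4}{3\Gamma_2^2I_1^2}-1+2\Big(\lambda_1+\frac{L^2}{M^2}\Big)\sum_{j\ge2}\frac{I_j^2}{I_1^2(\lambda_j-\lambda_1)}. \tag{32}$$

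The sum is positive, since $\phi_1^2$ is not a multiple of $\phi_1$. Thus $a_0$ grows like $L^2/M^2$ for every shape of core.

To find $\kappa$, write $u_*=p\varphi-p^2\mathcal RQ(\varphi,\varphi)+O(p^3)$ with $p=\langle\psi,u_*\rangle$. Applying $\psi$ to the fixed-point equation gives $p=kp-k^2bp^2+dp^3+O(p^4)$. Hence $bp=(k-1)+(a_0-1)(k-1)^2+\cdots$, and

$$\kappa=2(1-a_0)+\frac2b\langle\mu,\mathcal RQ(\varphi,\varphi)\rangle. \tag{33}$$

For a source distributed as the fundamental mode, the last term vanishes. The most probable threshold near $c_c$ then exists if $a_0<1$ and is absent if $a_0>1$. The knee passes to the supercritical side when $a_0>3$. By (32), both changes take place in every sufficiently large core.

For a slab of thickness $L$, we have $I_j/I_1=-3/[j(j^2-4)]$ for odd $j$ and $I_j=0$ for even $j$. Summing (32) by partial fractions gives

$$a_0=\frac{9\pi^2\Gamma_3}{128\,\Gamma_2^2}-1+\Big(\frac76-\frac{15\pi^2}{128}\Big)\Big(1+\frac{L^2}{\pi^2M^2}\Big). \tag{34}$$

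## 6. Conclusion and discussion

Equation (18) describes the subcritical, critical and supercritical regimes with one formula, to any order in $1/n$. Its singular terms depend only on the fixed point $\theta$ and the two multiplication factors $k$ and $k_*$. The remaining details of the reactor enter through smooth terms.

The finite-time displacement of the critical point has three different scales. The order $1/n$ proposed in [1] belongs to the boundaries of the critical region. The most probable threshold lies farther out by a logarithmic factor, on the supercritical side. The knee is much closer, at distance $O(n^{-2})$, and so is the most accurate of the three indicators of criticality. On the Bethe lattice the knee lies below $c_c$, as the threshold of [1] does, but by a far smaller amount.

The size of the core enters through the ratio $L^2/(M^2n)$, which is the true small parameter of the expansion. By (32), the logarithmic correction has a positive coefficient in a large core, whereas on the Bethe lattice it is negative. A model without space can therefore give the wrong sign for this correction and for the shift of the knee.

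The results have limits. The chains are independent, so feedback is excluded. For a general reactor, (A)–(C) are hypotheses, and uniformity in size has been proved only for model (27). That proof does not cover $n\lesssim L^2/M^2$ or $|\ln k|\gtrsim M^2/L^2$, where many spatial modes contribute. The constants in the remainders have not been evaluated numerically. The multifractal and hierarchical parts of [1] are not addressed.
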